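\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KFr}{\mathsf{KFr}}
\newcommand{\KP}{\mathsf{K}_\Pi}
\newcommand{\ax}[1]{\mathtt{#1}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\pqml}{\textsc{pqml}}
\newcommand{\npqml}{\textsc{npqml}}
\newcommand{\mso}{\textsc{mso}}

\title{The Exact Range of Strong Kripke Completeness\\ for Propositionally Quantified Modal Logics}
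\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which normal propositionally quantified modal logics are strongly complete for their Kripke frames. A modally definable class of frames has a sound and strongly complete logic if and only if, for each radius, the balls of that radius in its frames have bounded shrub-depth. In that case it is axiomatized by its quantifier-free logic, the Barcan scheme, axioms for world propositions and successor sets, and a choice scheme. We also find the exact range of the choice-free axioms which Ding and Li proved complete for Sahlqvist logics of finite diversity. Over any Kripke complete pretransitive modal logic, Sahlqvist or not, these axioms are strongly complete if and only if the frames satisfy a strictly weaker condition that we call finite cell diversity. For elementary classes the same condition is necessary even for weak completeness.
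\end{abstract}

\section{Introduction}

A propositionally quantified modal logic (\pqml) lets one quantify into the position of a sentence, as in ``some truth is unknown'', $\exists p(p\land\lnot\Box p)$. On a Kripke frame the quantifier ranges over all sets of worlds. On a general frame it ranges over a designated family of sets, and the frame is \emph{quantifiable} if this family contains the truth set of every formula. The two interpretations are related as the full and the Henkin semantics of second-order logic are, and completeness for Kripke frames is accordingly rare.

Fine \cite{Fine70} axiomatized the \pqml\ of the $\ax{S5}$ frames and showed that the \pqml\ of the $\ax{S4}$ frames has no recursive axiomatization. Ding \cite{Ding} axiomatized the case of $\ax{KD45}$. A general method for proving decidability is due to Fritz \cite{Fritz}. He calls two worlds \emph{duplicates} if transposing them is an automorphism. The \emph{diversity} of a frame is its number of duplicate classes, and that of a class is the supremum over point-generated subframes. Ding and Li \cite{DL} turned this notion into the most general Kripke completeness theorem known to us: if $\Theta$ consists of Sahlqvist formulas and its class of frames $\KFr(\Theta)$ has diversity $n$, then $\KP\Theta\ax{Bc}\ax{At}^n\ax{R}^n$ is strongly complete for $\KFr(\Theta)$. Here $\ax{Bc}$ is the Barcan scheme, $\ax{At}^n$ asserts atomicity, and $\ax{R}^n$ asserts that successor sets exist. They also allow non-Sahlqvist axioms that satisfy a persistence condition and a completeness condition, and they propose weakening finite diversity to finite diversity at each finite depth.

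There are two ways to ask how far such a theorem can go. Which classes have a strongly complete logic at all? And for which classes do these particular axioms suffice? We answer the first question in full, and the second for all classes on which $\Box^{\le n}$ reaches the whole generated subframe, as the axioms intend it to.

The answer to the first (Theorem \ref{thm:main}) is \emph{locally bounded shrub-depth}. Shrub-depth \cite{GHNOO} measures whether a graph can be read off a coloured tree of bounded height, and finite diversity is the case of height one. When the condition fails, no logic is sound and strongly complete. When it holds, one fixed list of axioms, which includes a choice scheme, lifts every Kripke complete modal logic to a strongly complete \pqml. No Sahlqvist or persistence assumption is needed. If diversity is bounded at each depth, the choice scheme can be left out (Corollary \ref{cor:local}), which carries out the proposal of Ding and Li.

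The answer to the second (Theorem \ref{thm:cells}) is \emph{finite cell diversity}. Here single worlds are replaced by cells of bounded size which have no internal symmetry and whose members are reachable from one another. For Sahlqvist $\Theta$, this condition is equivalent to strong completeness of $\KP\Theta\ax{Bc}\ax{At}^n\ax{R}^n$ and also to its weak completeness.

Our completeness proofs follow the plan of \cite{DL}: pass from the canonical general frame to the worlds named by propositions, and then enlarge the propositional domain by a Tarski--Vaught test. We do the last step in monadic second-order logic (\mso) by a composition argument, in the spirit of \cite{GtC}. Much is known about \mso\ and shrub-depth. On hereditary classes of finite graphs, bounded shrub-depth is equivalent to the collapse of \mso\ to first-order logic \cite{GH,Mahlmann}, and Sankaran \cite{San20,San22} proved \mso\ compactness and pseudo-finiteness for infinite graphs of bounded shrub-depth. What we need in addition is that every Henkin model with choice over such a frame agrees with the full model. For the converses we use a theorem of Ossona de Mendez, Pilipczuk and Siebertz \cite{OPS} on defining paths, and we adapt the permutation models and symmetric Boolean-valued models of set theory \cite{Jech}.

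Section \ref{sec:prelim} fixes the notation and the axioms. Section \ref{sec:discrete} proves completeness for quantifiable frames whose worlds are locally named, and Section \ref{sec:invariant} shows when the domain of such a frame can be enlarged. Sections \ref{sec:main} and \ref{sec:cells} prove the two characterizations. Section \ref{sec:conclusion} says what remains open.

\section{Preliminaries}\label{sec:prelim}

We use the framework of \cite{DL}. The language $\LL$ is built from countably many variables by $\lnot$, $\lor$, $\Diamond$ and $\exists p$, and $\LL_{qf}$ is its quantifier-free part. We write $\Diamond^{\le n}\varphi$ for $\bigvee_{i\le n}\Diamond^i\varphi$, and $\Box^{\le n}$ for the dual.

\begin{definition}
A \emph{general frame} $\bF=(W,R,B)$ is a Kripke frame $\F=(W,R)$ with a field $B$ of \emph{admissible} subsets closed under $R$-preimages. Variables take values in $B$, and quantifiers range over $B$. A Kripke frame is identified with the \emph{full} frame $(W,R,\wp(W))$. We call $\bF$ \emph{quantifiable} if all truth sets of formulas are admissible. It is an \emph{$\mathcal{ATQ}$-frame} if in addition $B$ contains all singletons and is closed under $X\mapsto R[X]$.

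The \emph{$n$-ball} $N_n(w)$ consists of the worlds reachable from $w$ in at most $n$ steps. Any nonempty $U\subseteq W$ is regarded as a \emph{subframe} with the restricted relation, and $B|_U=\{X\cap U\mid X\in B\}$. A set $Y$ is \emph{locally admissible} if $Y\cap N\in B|_N$ for every ball $N$, and $\bF$ is \emph{locally discrete} if all singletons are locally admissible. A frame is \emph{rooted} if it is generated by one world, and \emph{$n$-transitive} if $N_{n+1}(w)=N_n(w)$ for all $w$.
\end{definition}

\begin{definition}
A \emph{normal} \pqml\ (\npqml) contains the tautologies, the axioms $\ax{K}$ and $\Diamond p\leftrightarrow\lnot\Box\lnot p$, and all formulas $\varphi[\psi/p]\to\exists p\varphi$. It is closed under modus ponens, necessitation, and the rule from $\varphi\to\psi$ to $\exists p\varphi\to\psi$ for $p$ not free in $\psi$. The least \npqml\ containing $A_1,\dots,A_k$ is $\KP A_1\dots A_k$. The class of Kripke frames validating $\Theta$ is $\KFr(\Theta)$.

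An \npqml\ $\Lambda$ is \emph{strongly} (\emph{weakly}) \emph{complete} for a class if every $\Lambda$-consistent set (formula) is satisfiable in that class. When the class is $\KFr(\Lambda)$ we speak of \emph{Kripke} completeness. We call $\Lambda$ \emph{qf-complete} if it contains every formula of $\LL_{qf}$ valid on $\KFr(\Lambda)$.
\end{definition}

The Barcan scheme $\ax{Bc}$ is $\Diamond\exists p\varphi\to\exists p\Diamond\varphi$. Put
\begin{align*}
\ax{Q}^n(p)&=\Diamond^{\le n}p\land\forall q(\Box^{\le n}(p\to q)\lor\Box^{\le n}(p\to\lnot q)),\\
\ax{At}^n&=\forall q(\Diamond^{\le n}q\to\exists p(\ax{Q}^n(p)\land\Box^{\le n}(p\to q))),\\
\ax{R}^n&=\forall p\exists q(\Box^{\le n}(p\to\Box q)\land\forall r(\Box^{\le n}(p\to\Box r)\to\Box^{\le n}(q\to r))),\\
\ax{W}^n&=\exists p(p\land\ax{Q}^n(p)).
\end{align*}
It is shown in \cite[Section 5]{DL} that $\ax{W}^n$ is derivable from $\ax{Bc}$, $\ax{At}^n$ and $\Diamond^{n+1}p\to\Diamond^{\le n}p$.

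We also interpret \mso, with atomic formulas $x=y$, $xRy$ and $x\in X$, in $(W,R,B)$, letting set variables range over $B$. \emph{Comprehension} is the scheme $\exists X\forall x(x\in X\leftrightarrow\theta(x))$, with parameters. A structure satisfying it is an $\mathcal{ATQ}$-frame. The word \emph{definable}, used alone, means first-order definable with worlds as parameters.

The following translation is essentially that of ten Cate \cite{tenCate}. Let $t_n$ commute with the Boolean connectives, and put
\begin{gather*}
t_n(x=y)=\Diamond^{\le n}(p_x\land p_y),\quad t_n(xRy)=\Diamond^{\le n}(p_x\land\Diamond p_y),\quad t_n(x\in X)=\Diamond^{\le n}(p_x\land p_X),\\
t_n(\exists X\varphi)=\exists p_X\,t_n(\varphi),\qquad t_n(\exists x\varphi)=\exists p_x(\ax{Q}^{n+1}(p_x)\land\Diamond^{\le n}p_x\land t_n(\varphi)).
\end{gather*}
In a locally discrete frame, the guard in the last clause holds at $w$ just when $p_x$ is true at exactly one world of $N_{n+1}(w)$ and this world lies in $N_n(w)$. Adding the conjunct $p_x$ to the guard makes $x$ denote the centre $w$. Induction on formulas gives the following.

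\begin{fact}\label{fact:translation}
In a locally discrete frame, $t_n(\varphi(\bar X))$ is true at $w$ iff $\varphi$ holds in $(N_n(w),R,B|_{N_n(w)})$ of the traces of the values of the variables $p_X$. Conversely, in any general frame, the truth at $w$ of an $\LL$-formula of modal depth $d$ is expressed by its standard \mso\ translation in $(U,R,B|_U)$, for any $U\supseteq N_d(w)$.
\end{fact}

\begin{definition}
The \emph{choice scheme} consists of the universal closures of
\begin{multline*}
\forall X\forall X'(\delta(X)\land\delta(X')\land X\cap X'\ne\varnothing\to X=X')\\
\to\exists Z\forall X(\delta(X)\to\exists Y(\psi(X,Y)\land X\cap Y=X\cap Z)),
\end{multline*}
where $\psi$ is an \mso\ formula in which $X'$ and $Z$ do not occur, and $\delta(X)$ is $\exists Y\psi(X,Y)$. We let $\ax{Ch}^n$ be the set of $t_n$-translations of these sentences.
\end{definition}

The scheme says that witnesses on pairwise disjoint sets can be chosen simultaneously. In a general frame containing all singletons it implies comprehension: take $\exists x(X=\{x\}\land(x\in Y\leftrightarrow\theta(x)))$ for $\psi$.

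An axiom name without a superscript stands for its instances for all $n$. All of $\ax{Bc}$, $\ax{At}$, $\ax{R}$, $\ax{W}$ and $\ax{Ch}$ are valid on every Kripke frame. So adding them to $\Theta\subseteq\LL_{qf}$ does not change $\KFr(\Theta)$. The resulting logic is qf-complete whenever the normal modal logic axiomatized by $\Theta$ is Kripke complete, in particular when $\Theta$ consists of Sahlqvist formulas.

\begin{definition}
In a general frame $(W,R,B)$, we call $B$ an \emph{invariant subdomain} if every \mso\ formula with parameters from $W$ and $B$ has the same truth value in $(W,R,B)$ as in the full frame.
\end{definition}

Suppose that $B$ contains all singletons. By the Tarski--Vaught test, $B$ is invariant provided that, whenever $\varphi(\bar X,X)$ holds in the full frame with $\bar X$ from $B$, so does $\varphi(\bar X,Y)$ for some $Y\in B$.

\begin{lemma}\label{lem:transfer}
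Let $\bF=(W,R,B)$ have root $a$, and let $B|_{N_n(a)}$ be an invariant subdomain on $N_n(a)$ for all large $n$. Then, under any valuation in $B$, every formula of $\LL$ has the same truth set in $\bF$ as in $(W,R)$. Every formula valid on $\bF$ is valid on $(W,R)$.
\end{lemma}
\begin{proof}
Each ball is contained in all large balls around $a$, so the first claim follows from Fact \ref{fact:translation}. For the second, apply the first to the universal closure of the formula.
\end{proof}

\section{General completeness for locally discrete frames}\label{sec:discrete}

The atomic frame of \cite{DL} is built with the help of a modality that reaches every world. In this section we build one without such a modality.

\begin{theorem}\label{thm:discrete}
Let $\Lambda$ be an \npqml\ containing $\ax{Bc}$ and, for all large $m$, the formulas $\ax{At}^m$, $\ax{R}^m$ and $\ax{W}^m$. Then every $\Lambda$-consistent set is satisfiable at the root of a locally discrete quantifiable frame which validates $\Lambda$ and whose restriction to each ball around the root is an $\mathcal{ATQ}$-frame.
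\end{theorem}

By \cite[Section 3]{DL}, the given set is satisfied at a world $a$ of the saturated canonical general frame of $\Lambda$, which is quantifiable and validates $\Lambda$. By the definition of that frame, admissible sets separate its worlds, and if $u\notin R[w]$ then some admissible set contains $u$ and misses $R[w]$. All of this passes to the subframe generated by $a$. Call that subframe $\bF=(W,R,B)$, and write $N_m$ for $N_m(a)$.

Call a set \emph{bounded} if it lies in some $N_m$. Let $\cl Y$ be the intersection of the admissible supersets of $Y$. Then $\cl\{w\}=\{w\}$ and $\cl R[w]=R[w]$. We have $\cl(X\cap Y)=X\cap\cl Y$ for $X\in B$. Since $B$ is closed under preimages, we also have $R[\cl Y]\subseteq\cl R[Y]$.

\begin{lemma}\label{lem:image}
If $Y$ is bounded and $\cl Y$ is locally admissible, then $\cl R[Y]$ is locally admissible.
\end{lemma}
\begin{proof}
Take a large $m$ with $Y\subseteq N_m$, and take $X\in B$ with $X\cap N_m=\cl Y\cap N_m$. As $Y\subseteq X\cap N_m\subseteq\cl Y$, the sets $R[Y]$ and $R[X\cap N_m]$ have the same admissible supersets. By $\ax{R}^m$ at $a$, one of these supersets has its trace on $N_m$ contained in all the others. That trace is $\cl R[Y]\cap N_m$.
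\end{proof}

Let $I$ be the set of worlds whose singletons are locally admissible.

\begin{lemma}\label{lem:existence}
We have $a\in I$, and every $\cl N_k$ is locally admissible. If $w\in I$ and $X\in B$ meets $R[w]$, then $X\cap I$ meets $R[w]$.
\end{lemma}
\begin{proof}
Since $B$ separates worlds, $\ax{Q}^m(p)$ holds at $a$ iff $p$ is true at exactly one world of $N_m$. So the axioms $\ax{W}^m$ give $a\in I$. The second claim follows by induction from Lemma \ref{lem:image}, as $\cl N_{k+1}=\cl N_k\cup\cl R[N_k]$.

For the third, $R[w]$ is locally admissible by Lemma \ref{lem:image}. Hence $X\cap R[w]$ is a nonempty member of $B|_{N_m}$ for large $m$. By $\ax{At}^m$ there are $u\in X\cap R[w]$ and $X'\in B$ with $X'\cap N_m=\{u\}$. Then $\{u\}=\cl(X'\cap N_m)=X'\cap\cl N_m$, so $u\in I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:discrete}]
Let $\bF'=(I,R,B|_I)$. By induction on formulas, truth sets in $\bF'$ under restricted valuations are the traces on $I$ of truth sets in $\bF$. The modal step uses Lemma \ref{lem:existence} and the quantifiability of $\bF$. So $\bF'$ is quantifiable, validates $\Lambda$, and satisfies the given set at $a$.

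Let $N'_k$ be the $k$-ball around $a$ in $\bF'$. The preceding paragraph, applied to $\Diamond^{\le k}p$, gives $\cl N'_k=\cl N_k$. By the definition of $I$, we have $I\cap\cl Y=I\cap Y$ for every bounded $Y$. Hence $N'_k=I\cap N_k=I\cap\cl N_k$. It follows that $\bF'$ has root $a$ and is locally discrete, and that $N'_k$ is locally admissible in $\bF'$.

Give a fresh variable $s$ a value whose trace on $N'_{k+1}$ is $N'_k$. Replacing every $\Diamond\psi$ by $\Diamond(s\land\psi)$ then expresses truth in the restriction to $N'_k$, so this restriction is quantifiable. Finally let $X\in B$. The set $\cl(X\cap N'_k)=X\cap\cl N_k$ is locally admissible. By Lemma \ref{lem:image}, $I\cap R[X\cap N'_k]=I\cap\cl R[X\cap N'_k]$ is locally admissible in $\bF'$. So the restriction to $N'_k$ is closed under successor sets.
\end{proof}

The next lemma takes the place of Sahlqvist persistence. A class is \emph{elementary} if it is defined by a set of first-order sentences. Fine's canonicity theorem says that if a modal algebra validates the quantifier-free logic of an elementary class, then so does its ultrafilter frame (\cite{Fine75}; see \cite[Chapter 5]{BRV}).

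\begin{lemma}\label{lem:embed}
Let $\Theta\subseteq\LL_{qf}$ with $\KFr(\Theta)$ elementary. Let $(W,R,B)$ be rooted and locally discrete, and let it validate the quantifier-free logic of $\KFr(\Theta)$. Then the ultrafilter frame of $B$ is in $\KFr(\Theta)$, and $w\mapsto\{X\in B\mid w\in X\}$ is an isomorphism from $(W,R)$ onto a subframe of it.
\end{lemma}
\begin{proof}
The first claim is Fine's theorem. The map clearly preserves $R$. Given $w$ and $u$, take a ball containing $\{w,u\}\cup R[w]$ and an admissible set whose trace on it is $\{u\}$. This set shows that the images of $w$ and $u$ are distinct if $w\ne u$, and unrelated if $u\notin R[w]$.
\end{proof}

\section{From tree models and cells to invariant subdomains}\label{sec:invariant}

We now introduce the two generalizations of diversity. The first is the notion of \cite{GHNOO}, read for directed and possibly infinite graphs.

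\begin{definition}
A \emph{$(d,k)$-tree model} of $(W,R)$ consists of a colouring $c$ of $W$ with at most $k$ colours and equivalence relations $W^2=E_0\supseteq\dots\supseteq E_d=\mathrm{id}$, such that whether $xRy$ depends only on $c(x)$, $c(y)$ and $\ell(x,y)=\max\{i\mid xE_iy\}$. Its \emph{height} is $d$. A class has \emph{bounded shrub-depth} if one pair $(d,k)$ serves for all its members. It has \emph{locally bounded shrub-depth} if, for each $n$, the class of $n$-balls of its members has bounded shrub-depth.
\end{definition}

By first-order compactness, a frame has a $(d,k)$-tree model iff all its finite subframes do. We use the known fact that the class of finite undirected paths has unbounded shrub-depth \cite{GHNOO}.

\begin{definition}
A \emph{splitting} of $\F=(W,R)$ consists of a finite colouring $c$ and an equivalence relation $E$ such that, for $E$-inequivalent $x$ and $y$, whether $xRy$ depends only on $c(x)$ and $c(y)$. An $E$-class is
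\begin{itemize}
\item \emph{rigid} if the identity is the only automorphism of $\F$ that fixes every world outside it;
\item \emph{clustered} if any two of its members are reachable from each other in $\F$.
\end{itemize}
A \emph{$k$-cell decomposition} is a splitting with at most $k$ colours whose classes, called \emph{cells}, have at most $k$ members. It is rigid or clustered if all its cells are. A class of frames has \emph{finite cell diversity} if, for some $k$, all rooted generated subframes of its members have rigid clustered $k$-cell decompositions.
\end{definition}

Cell decompositions are a form of Schmerl's cellularity \cite{Schmerl,BL}. A frame of diversity $k$ has a rigid clustered $k$-cell decomposition into singletons, with the duplicate classes as colours. A $k$-cell decomposition in turn gives a tree model of height $2$ with boundedly many colours: number the members of each cell, and add to the colour of a world its number and the isomorphism type of its numbered cell. The next two examples show that neither step can be reversed.

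\begin{example}\label{ex:pairs}
Require of all $w$, all $u\in R[w]$, all $u',v\in R[u]$ and all $v'\in R[v]$ that
\[
vRu\land(uRu\lor vRv)\land(v=u\lor u'=u\lor u'=v)\land(v=u\lor u'=v\lor v'=u).
\]
This is a Kracht formula, so it corresponds to a Sahlqvist formula \cite[Chapter 3]{BRV}. It says that the worlds having a predecessor form a disjoint union of single worlds and of mutually related pairs with exactly one reflexive member. These frames are $2$-transitive. In a rooted one, take as cells the pairs and the remaining singletons, and use one colour for the root, one for its other successors, and one for the rest. This is a rigid clustered $3$-cell decomposition. Since the root may see any number of pairs, the diversity is unbounded.
\end{example}

\begin{example}\label{ex:socks}
Add to $\ax{S4}$ the Sahlqvist formula $\Diamond(\Diamond\Box p\land\lnot p\land\Box q)\to q$, which bounds the depth by two. A rooted frame is a cluster that sees a family of mutually inaccessible clusters, so it has a $(2,2)$-tree model. Suppose that infinitely many final clusters are pairs $\{x_i,y_i\}$. In any cell decomposition some pair lies within one cell. Otherwise we could find $i\ne j$ with $c(y_i)=c(y_j)$ and with $y_j$ outside the cell of $x_i$, which would give $x_iRy_j$. Transposing a pair is an automorphism, so no cell decomposition of this frame is rigid.
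\end{example}

Two properties of splittings will be used often. First, a colour-preserving permutation that maps every class isomorphically onto a class is an automorphism. Second, splittings of finitely many of the classes combine with the original splitting into a finer one: add to the colour of a world in such a class the name of the class and its colour there. This preserves definability. In particular, finitely many finite classes can always be broken into singletons.

The colours of a splitting need not be admissible, so we replace them by types over finitely many worlds. Related definability arguments appear in \cite{Bonnet,CF}.

\begin{lemma}\label{lem:flip}
Let $(c,E)$ be a splitting. Let $Z$ be a finite set that contains, for each colour, worlds of that colour from three different classes, or else from all classes in which the colour occurs. Let $S$ be the union of the classes meeting $Z$, and let $P(x)$ record which of $x=z$, $xRz$ and $zRx$ hold for each $z\in Z$. Then there is a binary relation $g$ on the values of $P$ with the following property.

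Join distinct $x$ and $y$ in a graph $H$ if $R$ disagrees with $g(P(\cdot),P(\cdot))$ on $(x,y)$ or on $(y,x)$. Then the members of $Z$ are isolated in $H$, and each component of $H$ lies within $S$ or within an $E$-class. The colouring $P$ and the components of $H$ form a splitting.
\end{lemma}
\begin{proof}
Let $r(x,y)$ be the truth value of $R$ on $E$-inequivalent pairs with the colours $c(x),c(y)$, whenever such pairs exist. We claim that if $P(u)=P(u')$, then
\[
r(u,v)=r(u',v)\ \text{ and }\ r(v,u)=r(v,u'),\qquad\text{provided that } v\notin S\text{ or }u,u'\notin S.\tag{1}
\]
It suffices to find $z\in Z$ of the colour of $v$ outside the classes of $u$ and $u'$. If $v\notin S$, its colour has representatives in three classes, and one of them will do. If $u,u'\notin S$, any representative will do.

Call $(x,y)$ \emph{good} if $x$ or $y$ is in $Z$, or if $x$ and $y$ are $E$-inequivalent and not both in $S$. Let $(x,y)$ and $(x',y')$ be good, with $P(x)=P(x')$ and $P(y)=P(y')$. We show that $xRy$ iff $x'Ry'$. This is immediate if one of the four worlds is in $Z$. Otherwise assume, by symmetry, that $y\notin S$. Then $r(x,y)=r(x',y)$ by (1). Since $x'\notin S$ or $y,y'\notin S$, (1) also gives $r(x',y)=r(x',y')$.

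So $g$ can be chosen to agree with $R$ on all good pairs, and all the assertions follow.
\end{proof}

\begin{lemma}\label{lem:split}
A frame with a tree model of height $d\ge1$ has a definable splitting whose classes all have $(d-1,k')$-tree models, for some $k'$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:flip} to $(c,E_1)$. The graph $H$ has a tree model with the same equivalence relations and the colouring $(c,P)$. So its induced paths have bounded length. Its components therefore have bounded diameter, and the splitting is definable.

Each $E_1$-class has a tree model of height $d-1$ with the old colours. If $d\ge2$, then $S$ also has one of height $d-1$: use $S^2,E_2,\dots,E_d$, and add to the colours the finitely many $E_1$-classes in $S$. If $d=1$, then $S=Z$ consists of isolated vertices.
\end{proof}

Now take a rigid cell decomposition and apply Lemma \ref{lem:flip} with $Z$ a union of cells, so that $S=Z$. The result is a definable cell decomposition with smaller cells. It is rigid, and it is clustered if the original one was. We call a decomposition obtained in this way \emph{normal}.

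In a normal decomposition, the \emph{kind} of a world $x$ with cell $C$ is the isomorphism type of $(C,R,P,x)$. We identify a kind with the set of worlds having it. There are finitely many kinds, and each is definable. By rigidity, the members of a cell have different kinds, and isomorphisms between coloured cells are unique. Every permutation of the cells that respects their coloured isomorphism types thus induces an automorphism of the frame. We call these automorphisms \emph{cell permutations}. Their orbits are the kinds.

We use the composition theorem for disjoint unions in the following form (\cite{EGT}; see \cite[Section 2]{San22} for arbitrary index sets). For each finite signature and each $q$ there is a number $t$ such that the \mso\ theory of rank $q$ of a disjoint union is determined by the numbers, counted up to $t$, of summands having each theory of rank $q$. In the next lemma all formulas are read in full frames, with sets restricted to the class in question.

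\begin{lemma}\label{lem:composition}
Let $(P,E)$ be a splitting whose colour classes are among $\bar X$, and suppose that $\varphi(\bar X,X)$ holds. Then there are classes $C_1,\dots,C_s$ and \mso\ formulas $\tau_1,\dots,\tau_s,\tau$ such that the condition
\[
\text{each $C_i$ satisfies $\tau_i(\bar X,Y)$, and every other class satisfies $\tau(\bar X,Y)$}\tag{2}
\]
holds for $Y=X$ and implies $\varphi(\bar X,Y)$ for every $Y$.
\end{lemma}
\begin{proof}
Equip each class with its total relation as an extra predicate. The disjoint union of the classes then carries $E$, and $R$ is recovered from it by a quantifier-free formula. Let $q$ be the rank of $\varphi$ and take $t$ as above. For each theory of rank $q$ realized by a class with $\bar X,X$, list $t$ classes realizing it, or all of them if there are fewer. Let $\tau_i$ express the theory of the listed class $C_i$. Let $\tau$ be the disjunction of the theories realized at least $t$ times. Under (2) the truncated numbers for $Y$ are those for $X$.
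\end{proof}

\begin{theorem}\label{thm:invariant}
Let $\bF=(W,R,B)$ be a general frame containing all singletons. Then $B$ is an invariant subdomain in each of the following cases.
\begin{enumerate}
\item $(W,R)$ has a tree model and $\bF$ satisfies the choice scheme.
\item $(W,R)$ has a rigid clustered cell decomposition and $\bF$ is an $\mathcal{ATQ}$-frame.
\end{enumerate}
\end{theorem}
\begin{proof}
In each case we find a splitting with admissible colour classes. By the Tarski--Vaught test and Lemma \ref{lem:composition}, it then suffices to show that if $\bar X$ is from $B$ and (2) holds for some $X\subseteq W$, then (2) holds for some $Y\in B$.

(i) We use induction on the height. A frame of height $0$ is a single world. For positive height, take the splitting of Lemma \ref{lem:split}. By comprehension its colour classes and its classes are admissible. For each class $C$, the frame $(C,R,B|_C)$ satisfies the choice scheme by relativization. So $B|_C$ is invariant by the induction hypothesis.

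Let $\psi(U,Y)$ say that $U$ is a class and that $Y\cap U$ meets the requirement which (2) places on $U$. This is an \mso\ formula with parameters. By invariance in the classes, it has the same meaning in $\bF$ as in the full frame. Again by invariance, since $X\cap U$ meets the requirement on a class $U$, some member of $B|_U$ does too. The choice scheme now gives one admissible set that meets the requirements on all classes.

(ii) Take a normal decomposition that is clustered. The colour classes of $P$ are Boolean combinations of singletons and their images and preimages, so they are admissible. Since there are finitely many kinds, there is $n$ such that every $x$ has its cell inside $N_n(x)$. The cell of $x$ is then the component of $x$ in the restriction of $H$ to $N_n(x)$.

Define the \emph{refined kind} of $x$ as the isomorphism type of $(C,R,\bar X,x)$, where $C$ is the cell of $x$. There are finitely many refined kinds. Having a given one is a first-order property of $(N_n(x),R,\bar X,x)$. By Fact \ref{fact:translation} and quantifiability, every refined kind is therefore admissible.

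Let $Y$ agree with $X$ on $C_1,\dots,C_s$. Among the other cells, choose one representative $C$ for each isomorphism type of $(C,R,\bar X)$, and copy $X\cap C$ to the remaining cells of that type along the unique isomorphisms. Then $Y$ satisfies (2). It differs by a finite set from a union of refined kinds, so $Y\in B$.
\end{proof}

\section{General completeness with bounded shrub-depth}\label{sec:main}

For each finite frame without a $(k,k)$-tree model, take the first-order sentence saying that no subframe is isomorphic to it. Let $\ax{Sd}^n_k$ be the set of $t_n$-translations of these sentences. In a locally discrete frame, $\ax{Sd}^n_k$ holds at $w$ iff $N_n(w)$ has a $(k,k)$-tree model.

\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}
\item An \npqml\ is strongly Kripke complete iff it contains $\ax{Bc}$, $\ax{At}$, $\ax{R}$, $\ax{W}$, $\ax{Ch}$ and, for each $n$, the set $\ax{Sd}^n_k$ for some $k$.
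\item Let $\Theta\subseteq\LL_{qf}$. If $\KFr(\Theta)$ has locally bounded shrub-depth, then $\KP\Theta\ax{BcAtRWCh}$ is strongly complete for it iff this logic is qf-complete. Otherwise no \npqml\ is sound and strongly complete for $\KFr(\Theta)$.
\end{enumerate}
\end{theorem}

The condition of qf-completeness does not restrict the classes covered, since $\Theta$ can always be taken to be the quantifier-free logic of the class. Two lemmas are still needed. The first makes Lemma \ref{lem:embed} applicable, and the second supplies the obstruction to strong completeness.

\begin{lemma}\label{lem:elementary}
If $\Theta\subseteq\LL_{qf}$ and $\KFr(\Theta)$ has locally bounded shrub-depth, then $\KFr(\Theta)$ is elementary.
\end{lemma}
\begin{proof}
Take an ultraproduct of full frames from $\KFr(\Theta)$, regarded as two-sorted structures. By {\L}o\'s's theorem it is a general frame that contains all singletons and validates $\Theta$, $\ax{Ch}$, and some $\ax{Sd}^n_k$ for each $n$. Apply Theorem \ref{thm:invariant}(i) to its balls and Lemma \ref{lem:transfer} to its rooted generated subframes. This shows that the underlying Kripke frame validates $\Theta$. So $\KFr(\Theta)$ is closed under ultraproducts. Its complement is closed under ultrapowers, because a valuation refuting a quantifier-free formula passes to ultrapowers. The Keisler--Shelah theorem gives the result.
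\end{proof}

We use the main theorem of \cite{OPS}, in the non-copying form proved there: \emph{if a class of finite undirected graphs has unbounded shrub-depth, then there are first-order formulas $\nu(x)$ and $\eta(x,y)$, with extra unary predicates, such that every finite path is isomorphic to the graph they define in some expansion of a member of the class.}

\begin{lemma}\label{lem:cycles}
If a class of frames has unbounded shrub-depth, there is a first-order formula $\varepsilon(x,y,\bar X)$ with the following property. For every $m$, in some member of the class and for some sets $\bar X$, the relation defined by $\varepsilon$ is a single finite directed cycle of length at least $m$.
\end{lemma}
\begin{proof}
The finite subframes of members of the class have unbounded shrub-depth, and one extra predicate lets us relativize to them. So assume that the frames are finite. For a frame $(V,R)$, let $G$ be the undirected graph with vertices $v^0,v^+,v^-$ for $v\in V$, and with the edges $v^0v^+$, $v^0v^-$, and $u^+v^-$ whenever $uRv$.

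We first show that these graphs have unbounded shrub-depth. Suppose that $G$ has a $(d,k)$-tree model. Let $i(v)$ be the largest $i$ for which $v^0,v^+,v^-$ are $E_i$-equivalent, and let $T(v)$ be their $E_{i(v)}$-class. Then $\ell(v^0,v^s)=i(v)$ for some sign $s$.

At most $4k^2$ worlds share a pair $(i,T)$. Otherwise three of them, $v_1,v_2,v_3$, would also share $s$, $c(v^0)$ and $c(v^s)$. For $j\ne l$ the vertices $v_j^0$ and $v_l^s$ are not adjacent, so $\ell(v_j^0,v_l^s)>i$. The chain $v_1^0,v_2^s,v_3^0,v_1^s$ would then give $\ell(v_1^0,v_1^s)>i$, a contradiction. So we can number the worlds that share a pair by distinct numbers $h(v)\le4k^2$.

Now put $uE_i'v$ iff $u^+E_iv^+$. Colour $u$ by $c(u^+)$, $c(u^-)$, $i(u)$, $h(u)$ and the set
\[
\{(i(v),h(v))\mid uRv\text{ and }u^+\in T(v)\}.
\]
If $\ell(u^+,v^+)<i(v)$, then $\ell(u^+,v^-)=\ell(u^+,v^+)$, and the tree model of $G$ decides whether $uRv$. Otherwise $u^+\in T(v)$, and $uRv$ holds iff $(i(v),h(v))$ belongs to the displayed set. So $(V,R)$ has a tree model of height $d$ whose number of colours is bounded in terms of $d$ and $k$. This proves the claim about the graphs.

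By \cite{OPS}, we can define arbitrarily long paths in expansions of these graphs. Reading the superscripts along the paths gives arbitrarily long words over $\{0,+,-\}$. By K\"onig's lemma there is an infinite word whose prefixes are all prefixes of these words. In any finite colouring of $\NN$ some colour is piecewise syndetic \cite{Brown}. So there are a superscript $s$ and a number $r$ such that the paths contain arbitrarily long runs of vertices with superscript $s$, with successive ones at distance at most $r$.

Mark such a run, its first and last vertices, and the positions in it modulo $3$. Its cyclic successor relation is then defined by a fixed first-order formula. Finally, identify $v^s$ with $v$, and translate this formula into one about $(V,R)$ by using three predicates for each predicate on $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that the $n$-balls of some class of Kripke frames have unbounded shrub-depth, and take $\varepsilon$ for them from Lemma \ref{lem:cycles}. Let $\gamma(\bar X)$ say that $\varepsilon$ defines a permutation of its field, and that no nonempty proper subset of the field is closed under this permutation. In a full frame, $\gamma$ forces the field to be finite. Let $\gamma_m(\bar X)$ say that the field has at least $m$ members. Then $\{t_n(\gamma)\}\cup\{t_n(\gamma_m)\mid m\in\NN\}$ is finitely satisfiable in the class but not satisfiable. So no \npqml\ is sound and strongly complete for the class.

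This proves the last sentence of (ii). It also proves the forward direction of (i), since a Kripke complete logic contains all formulas valid on its frames.

For the other direction of (i), satisfy a given consistent set in a frame $\bF$ as in Theorem \ref{thm:discrete}. By Fact \ref{fact:translation}, the balls of $\bF$ have tree models and satisfy the choice scheme. By Theorem \ref{thm:invariant}(i) and Lemma \ref{lem:transfer}, the underlying Kripke frame validates the logic and satisfies the set.

In the first part of (ii), qf-completeness is clearly necessary. Assume it, and again take $\bF$ from Theorem \ref{thm:discrete}. By Lemmas \ref{lem:elementary} and \ref{lem:embed}, each ball of $\bF$ is isomorphic to a subframe of a ball of a member of $\KFr(\Theta)$. So it has a tree model, and we conclude as before.
\end{proof}

In particular, every extension of a strongly Kripke complete \npqml\ is strongly Kripke complete. The proof also gives a choice-free result.

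\begin{corollary}\label{cor:local}
Let $\Theta\subseteq\LL_{qf}$, and suppose that for each $n$ the $n$-balls of members of $\KFr(\Theta)$ have bounded diversity. Then $\KP\Theta\ax{BcAtRW}$ is strongly complete for $\KFr(\Theta)$ iff it is qf-complete.
\end{corollary}
\begin{proof}
Diversity does not increase on passing to subframes. So in the last paragraph of the preceding proof the balls around the root have finite diversity. They are $\mathcal{ATQ}$-frames, and Theorem \ref{thm:invariant}(ii) applies to them.
\end{proof}

For example, on the frames of the Sahlqvist formula $\Diamond\Diamond p\to\Box\Diamond p$, every $x\in R^i[a]$ has $R[x]=R^{i+1}[a]$. Worlds of $N_n(a)$ that belong to the same sets among $R^0[a],\dots,R^{n+1}[a]$ are therefore duplicates in $N_n(a)$. The corollary applies, although this class is not $n$-transitive for any $n$.

\section{General completeness with finite cell diversity}\label{sec:cells}

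We return to the axioms of Ding and Li.

\begin{theorem}\label{thm:cells}
Let $\Theta\subseteq\LL_{qf}$, suppose that all frames in $\KFr(\Theta)$ are $n$-transitive, and let $\Lambda=\KP\Theta\ax{Bc}\ax{At}^n\ax{R}^n$. The following are equivalent.
\begin{enumerate}
\item $\Lambda$ is strongly complete for $\KFr(\Theta)$.
\item $\Lambda$ is weakly complete for $\KFr(\Theta)$, and $\KFr(\Theta)$ is elementary.
\item $\Lambda$ is qf-complete, and $\KFr(\Theta)$ has finite cell diversity.
\end{enumerate}
In particular, if $\Theta$ consists of Sahlqvist formulas, then strong completeness, weak completeness and finite cell diversity are equivalent.
\end{theorem}

A class of diversity $n$ is $n$-transitive \cite[Section 5]{DL}. So the implication from (iii) to (i) contains the theorem of Ding and Li, and removes the persistence assumption from its variant for non-Sahlqvist quantifier-free axioms.

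That (i) implies (ii) follows from Theorem \ref{thm:main} and Lemma \ref{lem:elementary}. We next show that (iii) implies (i). For the remaining implication we then construct three kinds of general frames, which force bounded shrub-depth, rigid cells and clustered cells in turn.

\begin{proof}[Proof that (iii) implies (i)]
By qf-completeness, $\Lambda$ contains $\Diamond^{n+1}p\to\Diamond^{\le n}p$. Hence it contains $\ax{W}^n$, and also $\ax{At}^m$, $\ax{R}^m$ and $\ax{W}^m$ for all $m\ge n$. Satisfy a given consistent set at the root $a$ of a frame $(W,R,B)$ as in Theorem \ref{thm:discrete}. By local discreteness, a world at distance $n+1$ from $a$ would refute $\Diamond^{n+1}p\to\Diamond^{\le n}p$. So $W=N_n(a)$, and we have an $\mathcal{ATQ}$-frame.

By Lemmas \ref{lem:elementary} and \ref{lem:embed}, the ultrafilter frame of $B$ is in $\KFr(\Theta)$, and we may identify $W$ with its principal ultrafilters. The subframe $\mathbb{U}$ that $a$ generates in it contains $W$ and has a rigid clustered cell decomposition. Restrict this decomposition to $W$.

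The restriction is clustered. If $x,y\in W$ and $y$ is reachable from $x$ in $j$ steps in $\mathbb{U}$, then the $j$-fold preimage of $\{y\}$ belongs to the ultrafilter $x$. So $y$ is reachable from $x$ in $(W,R)$.

The restriction is rigid. Let $\pi$ be an automorphism of $(W,R)$ that moves only worlds of one cell. It changes each set by finitely many worlds. So it preserves $B$, and the automorphism it induces on the ultrafilter frame extends $\pi$ and fixes every nonprincipal ultrafilter. This gives an automorphism of $\mathbb{U}$ that moves only worlds of one cell, so $\pi$ is the identity.

Theorem \ref{thm:invariant}(ii) and Lemma \ref{lem:transfer} finish the proof.
\end{proof}

For the next three lemmas assume (ii), and let $\mathsf{C}$ be the class of rooted members of $\KFr(\Theta)$. By $n$-transitivity, $\mathsf{C}$ is elementary. Every $\mathcal{ATQ}$-frame based on a member of $\mathsf{C}$ validates $\Lambda$. If an \mso\ sentence $\sigma$ holds in all full frames, then $t_n(\sigma)\in\Lambda$ by weak completeness. Evaluating $t_n(\sigma)$ at the root gives:
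\begin{quote}
$(\dagger)$\quad Every $\mathcal{ATQ}$-frame based on a member of $\mathsf{C}$ satisfies every \mso\ sentence that holds in all full frames.
\end{quote}

The proof of the first lemma is a Boolean-valued form of Vitali's argument for a nonmeasurable set.

\begin{lemma}\label{lem:vitali}
The class $\mathsf{C}$ has bounded shrub-depth.
\end{lemma}
\begin{proof}
Suppose not. By Lemma \ref{lem:cycles} there are expansions $M_m$ of members of $\mathsf{C}$ in which $\varepsilon$ defines a cyclic permutation $s_m$ of a finite set $S_m$ with more than $m$ members. Call a minimal nonempty subset of the field of $\varepsilon$ that is closed under $\varepsilon$ and its converse an \emph{orbit}. In every full frame, if $\varepsilon$ defines a permutation of its field, then some set meets each orbit exactly once.

We shall build a Boolean-valued two-sorted structure in which the following have value $1$: the first-order sentences true in all $M_m$, comprehension for the expanded language, and the statement that no set meets each orbit exactly once. These sentences are then consistent in two-sorted first-order logic, and so have an ordinary model. Since $\mathsf{C}$ is elementary, that model contradicts $(\dagger)$.

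\emph{The algebra.} Let $\Omega=\{(m,z)\mid m\in\NN,\ z\in S_m^{\NN}\}$. Call a function on $\Omega$, or a subset of $\Omega$, \emph{finitary} if for some $l$ it depends only on $m$ and $z_0,\dots,z_l$. For a finitary set $A$, let $\mu(A)$ be the limit in $m$, along a fixed nonprincipal ultrafilter, of the probability that $(m,z)\in A$ for uniformly random $z$. This is a finitely additive probability measure. Let $\mathbb{B}$ be the completion of the algebra of finitary sets modulo null sets.

Let $g_j$ be the permutation of $\Omega$ that replaces $z_j$ by $s_m(z_j)$. The $g_j$ commute and preserve $\mu$, so they act on $\mathbb{B}$. Every nonzero element of $\mathbb{B}$ lies above a set of positive measure. Hence
\[
\text{if the elements $g_j^{\,i}b$ for $i\in\mathbb{Z}$ are pairwise disjoint, then $b=0$.}\tag{3}
\]

\emph{The structure.} The individuals are the finitary functions $f$ with $f(m,z)\in M_m$. For first-order $\varphi$, let $\|\varphi(\bar f)\|$ be the class of $\{(m,z)\mid M_m\vDash\varphi(\bar f(m,z))\}$. Witnesses can be chosen by finitary functions, so this agrees with the Boolean-valued clause for $\exists x$. Thus the sentences true in all $M_m$ have value $1$. Let $g_j$ act on individuals by $g_jf=f\circ g_j^{-1}$.

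The sets are the maps $X$ from individuals to $\mathbb{B}$ that satisfy $X(f)\land\|f=f'\|\le X(f')$ and are fixed by all but finitely many $g_j$. Here $(g_jX)(f)=g_j(X(g_j^{-1}f))$ and $\|f\in X\|=X(f)$. Since the $g_j$ commute, each of them permutes the sets. By induction on \mso\ formulas,
\[
g_j\|\varphi(\bar f,\bar Y)\|=\|\varphi(g_j\bar f,g_j\bar Y)\|.
\]
Any finite list of parameters is fixed by all but finitely many $g_j$. So $f\mapsto\|\theta(f)\|$ is a set for every formula $\theta$ with parameters, and comprehension has value $1$.

\emph{The orbits.} Let $X$ be a set, and let $b$ be the value of ``$X$ meets each orbit exactly once''. Choose $j$ with $g_jX=X$, so that $g_jb=b$. For $i\in\mathbb{Z}$ put $e_i(m,z)=s_m^i(z_j)$. Then $\|\varepsilon(e_i,e_{i+1})\|=1$ and $g_je_i=e_{i-1}$. Also $\|e_i=e_{i'}\|=0$ for $i\ne i'$, because the cycle lengths tend to infinity.

The map $O(f)=\bigvee_i\|f=e_i\|$ is a set, and it is an orbit with value $1$. So the elements $b_i=b\land X(e_i)$ are pairwise disjoint and have join $b$. As $g_jb_i=b_{i-1}$, (3) makes every $b_i$ zero. Hence $b=0$.
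\end{proof}

\begin{lemma}\label{lem:rigid}
Every $\F\in\mathsf{C}$ has a rigid cell decomposition.
\end{lemma}
\begin{proof}
Say that a finite set $A$ \emph{supports} $X\subseteq W$ if every automorphism of $\F$ fixing $A$ pointwise maps $X$ onto itself. Let $B$ be the family of sets having a support. Automorphisms permute $B$, so $(W,R,B)$ satisfies comprehension, and $(\dagger)$ applies to it.

We claim that in any definable splitting all but finitely many classes are rigid. Let $Y$ be the set of worlds $x$ that are moved by some automorphism fixing everything outside the class of $x$. The parameters of the splitting support $Y$. By $(\dagger)$, some $T\in B$ with $T\subseteq Y$ contains exactly one world from each class meeting $Y$. Suppose that such a class $C$ misses a support of $T$. The member of $T\cap C$ is moved by an automorphism that fixes everything outside $C$. This automorphism preserves both $T$ and $C$, which is impossible. The claim follows.

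Next, there is a bound, depending only on $j$ and $k$, on the size of a $(j,k)$-tree model that admits no nontrivial permutation preserving its colours and equivalence relations. This holds by induction on $j$: the $E_1$-classes have the same property, so they have bounded size, and they are pairwise nonisomorphic. Consequently, the rigid classes of a splitting that have $(j,k)$-tree models have bounded size. To see this, add the colours of the splitting to those of the tree model, and extend a permutation of the class by the identity.

By Lemma \ref{lem:vitali}, $\F$ has a tree model, say of height $d$. We show for $j=d,d-1,\dots,0$ that there is a definable splitting whose classes have bounded size, apart from finitely many that have tree models of height $j$. For $j=d$ take a single class. To pass from $j$ to $j-1$, split each exceptional class by Lemma \ref{lem:split}. The new classes have $(j-1,k')$-tree models for a common $k'$. All but finitely many of them are rigid by the claim, and these have bounded size.

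For $j=0$ we have a definable cell decomposition. Break its finitely many nonrigid cells into singletons.
\end{proof}

\begin{lemma}\label{lem:clustered}
In a normal decomposition of any $\F\in\mathsf{C}$, all but finitely many cells are clustered.
\end{lemma}
\begin{proof}
Suppose not. Then there is an infinite isomorphism class $(C_i)_{i\in J}$ of coloured cells that are not clustered. Cells are connected in the graph $H$ of Lemma \ref{lem:flip}. So there are kinds $\{x_i\mid i\in J\}$ and $\{y_i\mid i\in J\}$ such that $x_i,y_i\in C_i$ are adjacent in $H$ and not mutually reachable. Order them so that $R$ disagrees with $g$ on $(x_i,y_i)$. Then $x_iRy_j$ holds either exactly when $i=j$ or exactly when $i\ne j$.

No $y_i$ reaches any $x_j$. Otherwise, by cell permutations, $y_i$ would reach $x_j$ whenever $i=j$, or whenever $i\ne j$. In each of the four resulting cases $x_i$ and $y_i$ would reach each other, directly or along chains of the forms $x_i,y_j,x_l,y_i$ and $y_i,x_j,y_l,x_i$.

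Let $U$ be the set of worlds reachable from some $y_i$. It is a union of kinds and is closed under successors. It contains all $y_i$ and no $x_i$. We distinguish two cases.

\emph{Case 1: there are infinite kinds $\{u_i\mid i\in J'\}$ outside $U$ and $\{v_i\mid i\in J'\}$ inside $U$, indexed by the same cells, with $u_iRv_j$ iff $i=j$.} Divide $J'$ into infinitely many infinite parts. Let $\Gamma$ be the group of cell permutations that move only these cells and preserve each part. Identify two worlds of $U$ if they lie in the same $\Gamma$-orbit, and make no other identifications. Since $U$ is closed under successors, the quotient map is a bounded morphism. So the quotient is in $\mathsf{C}$.

In the quotient, $u_i$ sees the image of $v_j$ iff $i$ and $j$ lie in the same part. We thus have infinitely many worlds whose predecessor sets pairwise differ by infinite sets. But in a cell decomposition, the predecessor sets of two worlds of the same colour differ only within their two cells. This contradicts Lemma \ref{lem:rigid}.

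\emph{Case 2: there are no such kinds.} Let $B$ consist of the sets that meet each kind inside $U$ in a finite or cofinite subset of that kind. This is a field of sets containing all singletons. We show that $(W,R,B)$ is an $\mathcal{ATQ}$-frame.

Let $X\in B$, and let $K$ and $K'$ be kinds, with $K'\subseteq U$ infinite. By cell permutations, $R\cap(K\times K')$ is empty, or total, or else $K$ and $K'$ occur in the same cells and it is the relation ``different cells'' or ``same cell''. In the first three cases $R[X\cap K]\cap K'$ is empty or misses at most one member of $K'$. In the last case $K\subseteq U$ by the case assumption, and $R[X\cap K]\cap K'$ is a copy of $X\cap K$. Hence $R[X]\in B$.

Now fix a formula and a valuation in $B$. The trace on $U$ of its truth set is its truth set in the generated subframe $(U,R,B|_U)$. Cell permutations act on this subframe. Those that fix a suitable finite set of cells preserve the traces of the values of the free variables, and so preserve the trace of the truth set. Hence the truth set is finite or cofinite in each kind inside $U$, and belongs to $B$.

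By $(\dagger)$, $(W,R,B)$ satisfies comprehension. Take an infinite and coinfinite $J_0\subseteq J$. The set $\{x_i\mid i\in J_0\}$ misses $U$, so it is admissible. Since cells and kinds are definable, comprehension makes $\{y_i\mid i\in J_0\}$ admissible too, contrary to the definition of $B$.
\end{proof}

\begin{proof}[Proof that (ii) implies (iii)]
Weak completeness implies qf-completeness. By Lemma \ref{lem:rigid}, each member of $\mathsf{C}$ has a normal decomposition. Breaking up the finitely many exceptional cells of Lemma \ref{lem:clustered} gives a definable rigid clustered cell decomposition.

It remains to find a uniform bound. Suppose that for each $k$ some $\F_k\in\mathsf{C}$ has no rigid clustered $k$-cell decomposition. A nonprincipal ultraproduct of the $\F_k$ is in $\mathsf{C}$. So certain formulas define a rigid clustered $k_0$-cell decomposition of it, for some $k_0$. That they do so for some parameters is a first-order statement, because cells have at most $k_0$ members and reachability takes at most $n$ steps. By {\L}o\'s's theorem the statement holds in some $\F_k$ with $k\ge k_0$, a contradiction.
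\end{proof}

For the logic of Example \ref{ex:pairs}, the axioms $\ax{Bc}$, $\ax{At}^2$ and $\ax{R}^2$ are therefore strongly complete, although its diversity is infinite. For $\ax{S4}$ of depth two (Example \ref{ex:socks}), they are not even weakly complete, while the axioms of Theorem \ref{thm:main}(ii) are strongly complete. Finally, qf-completeness is not automatic in either theorem: the logic $\ax{TMEQ}$ treated in \cite{DL} has diversity $1$, and it is shown there to remain incomplete after adding $\ax{Bc}$, $\ax{At}^1$ and $\ax{R}^1$, so the condition cannot be deleted from Theorem \ref{thm:cells}; we have not shown that it follows from the stronger axioms of Theorem \ref{thm:main}.

\section{Conclusion}\label{sec:conclusion}

Locally bounded shrub-depth is the exact condition for a modally definable class to have a strongly complete \pqml. Among $n$-transitive classes, finite cell diversity is the exact condition for the axioms of Ding and Li to provide one over the quantifier-free logic of the class.

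Two questions are left open. The first concerns the choice-free logic $\KP\Theta\ax{BcAtRW}$ on classes that are not $n$-transitive for any $n$. For these we have proved only the sufficient condition of Corollary \ref{cor:local}. A converse would have to allow for a symmetry of one ball being broken in a larger ball.

The second concerns weak completeness with arbitrary additional axioms. Theorem \ref{thm:main} excludes strong completeness when shrub-depth is unbounded, but it does not exclude a recursive axiomatization of the valid formulas. Finding the classes that have one appears related to Seese's conjecture on decidable \mso\ theories of graphs, whose present state is discussed in \cite{Siebertz}.

\begin{thebibliography}{99}

\bibitem{BRV} Blackburn, P., M. de Rijke and Y. Venema, ``Modal Logic,'' Cambridge University Press, 2001.

\bibitem{Bonnet} Bonnet, \'E., J. Dreier, J. Gajarsk\'y, S. Kreutzer, N. M\"ahlmann, P. Simon and S. Toru\'nczyk, \emph{Model checking on interpretations of classes of bounded local cliquewidth}, in: \emph{Proceedings of LICS}, 2022.

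\bibitem{BL} Braunfeld, S. and M.~C. Laskowski, \emph{Mutual algebraicity and cellularity}, arXiv:1911.06303.

\bibitem{Brown} Brown, T.~C., \emph{An interesting combinatorial method in the theory of locally finite semigroups}, Pacific Journal of Mathematics \textbf{36} (1971), pp.~285--289.

\bibitem{tenCate} ten Cate, B., \emph{Expressivity of second order propositional modal logic}, Journal of Philosophical Logic \textbf{35} (2006), pp.~209--223.

\bibitem{CF} Chen, Y. and J. Flum, \emph{FO-definability of shrub-depth}, in: \emph{Proceedings of CSL}, 2020.

\bibitem{Ding} Ding, Y., \emph{On the logic of belief and propositional quantification}, Journal of Philosophical Logic \textbf{50} (2021), pp.~1143--1198.

\bibitem{DL} Ding, Y. and Y. Li, \emph{Some general completeness results for propositionally quantified modal logics}, arXiv preprint, June 2024.

\bibitem{EGT} Elberfeld, M., M. Grohe and T. Tantau, \emph{Where first-order and monadic second-order logic coincide}, ACM Transactions on Computational Logic \textbf{17} (2016).

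\bibitem{Fine70} Fine, K., \emph{Propositional quantifiers in modal logic}, Theoria \textbf{36} (1970), pp.~336--346.

\bibitem{Fine75} Fine, K., \emph{Some connections between elementary and modal logic}, in: \emph{Proceedings of the Third Scandinavian Logic Symposium}, North-Holland, 1975, pp.~15--31.

\bibitem{Fritz} Fritz, P., \emph{Axiomatizability of propositionally quantified modal logics on relational frames}, The Journal of Symbolic Logic (2022), doi:10.1017/jsl.2022.79.

\bibitem{GH} Gajarsk\'y, J. and P. Hlin\v{e}n\'y, \emph{Kernelizing MSO properties of trees of fixed height, and some consequences}, Logical Methods in Computer Science \textbf{11} (2015).

\bibitem{GHNOO} Ganian, R., P. Hlin\v{e}n\'y, J. Ne\v{s}et\v{r}il, J. Obdr\v{z}\'alek and P. Ossona de Mendez, \emph{Shrub-depth: Capturing height of dense graphs}, Logical Methods in Computer Science \textbf{15} (2019).

\bibitem{GtC} Gheerbrant, A. and B. ten Cate, \emph{Complete axiomatizations of fragments of monadic second-order logic on finite trees}, Logical Methods in Computer Science \textbf{8} (2012).

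\bibitem{Jech} Jech, T., ``The Axiom of Choice,'' North-Holland, 1973.

\bibitem{Mahlmann} M\"ahlmann, N., \emph{Forbidden induced subgraphs for bounded shrub-depth and the expressive power of MSO}, arXiv:2501.13903.

\bibitem{OPS} Ossona de Mendez, P., M. Pilipczuk and S. Siebertz, \emph{Transducing paths in graph classes with unbounded shrubdepth}, European Journal of Combinatorics (2025), arXiv:2203.16900.

\bibitem{San20} Sankaran, A., \emph{Some classical model theoretic aspects of bounded shrub-depth classes}, arXiv:2010.05799.

\bibitem{San22} Sankaran, A., \emph{Pseudo-finiteness of arbitrary graphs of bounded shrub-depth}, arXiv:2202.06308.

\bibitem{Schmerl} Schmerl, J.~H., \emph{Coinductive $\aleph_0$-categorical theories}, The Journal of Symbolic Logic \textbf{55} (1990), pp.~1130--1137.

\bibitem{Siebertz} Siebertz, S., \emph{Definable decompositions for graphs of bounded cliquewidth}, arXiv:2611.36387.

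\end{thebibliography}

\end{document}
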